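# Three-loop superfield effective potential for the supersymmetric topologically massive gauge theory in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Kählerian effective potential through three loops for the four-dimensional supersymmetric topologically massive gauge theory, with chiral matter of arbitrary charges. The result contains the three-loop potential of supersymmetric QED as a special case. We also show, to all orders, that the potential is independent of both gauge-fixing parameters and that its loop corrections vanish when the couplings obey $g=2hm$.

## I. Introduction

In $\mathcal N=1$ superspace an Abelian gauge field can be made massive without a Higgs field. The mechanism, due to Siegel [1], uses a topological term to pair the real gauge superfield with a chiral spinor gauge superfield, which describes the tensor multiplet [2]. When chiral matter is added, the leading part of its low-energy effective action is the Kählerian effective potential (KEP).

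Gama, Gomes, Nascimento, Petrov and da Silva [3] studied the KEP of this theory at one loop in a fixed gauge. Almeida et al. [4] added Stückelberg masses and obtained a one-loop expression that depends on the gauge parameter of the spinor superfield. For general theories of chiral and vector multiplets, the KEP is known at one loop [5] and at two loops [6]. Martin [7] obtained it at three loops for renormalizable theories without gauge fields. The ordinary scalar potential of renormalizable gauge theories is also known at three loops [8]. To our knowledge, the KEP has not been calculated beyond one loop in the presence of a tensor multiplet, or beyond two loops in any four-dimensional gauge theory.

Here we calculate it through three loops, keeping the full dependence on the couplings and the background fields. The calculation is possible because the two gauge superfields act on matter as a single one, and because a suitable gauge leaves only nine three-loop supergraphs. We also correct the one-loop expressions of [3,4].

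Section II defines the theory. Section III proves gauge independence and derives the Feynman rules. Section IV treats one and two loops, and Section V gives the three-loop result and checks it. Section VI is a summary.

## II. Supersymmetric topologically massive gauge theory

In the conventions of [2,3], the action is

$$
S=\int d^8z\Big[-\tfrac12V\Box\Pi_{1/2}V-\tfrac12G^2-mVG+\bar\Phi e^{qU}\Phi\Big],\qquad U\equiv2gV+4hG. \tag{1}
$$

Here $G=-\frac12(\psi+\bar\psi)$, with $\psi=D^\alpha\psi_\alpha$ and $\psi_\alpha$ chiral. The matter field $\Phi$ is a column of $N$ chiral superfields, and $q$ is their real diagonal charge matrix. The model of [3] has $N=1$ and $q=1$. The projectors are $\Pi_-=\bar D^2D^2/\Box$, $\Pi_+=D^2\bar D^2/\Box$, $\Pi_0=\Pi_++\Pi_-$ and $\Pi_{1/2}=1-\Pi_0$. The gauge-fixing term is

$$
S_{GF}=-\int d^8z\Big[\frac1{2\alpha}V\Box\Pi_0V+\frac1{8\beta}(\psi-\bar\psi)^2\Big]. \tag{2}
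$$

Supergraphs are generated by $e^S$ with $\Box\to-p^2$, so a propagator is minus the inverse of the quadratic form.

We shift $\Phi\to\Phi+\phi$ and neglect derivatives of the background $\Phi$. As in [3–6], the $\ell$-loop KEP $K^{(\ell)}$ is the sum of the one-particle irreducible (1PI) vacuum supergraphs, with the superspace integration at one vertex omitted. By supersymmetry, the choice of this vertex and its position are irrelevant. If one end of a line is at $\theta$ and the other is at the origin, the standard kernels are

$$
\Pi_\mp\delta_{12}=-\frac{e^{\pm p\cdot w}}{p^2},\qquad 
\Pi_{1/2}\delta_{12}=\frac2{p^2}+\frac12\delta^4(\theta),\qquad
\int d^4\theta\,e^{p\cdot w}=-\frac{p^2}4, \tag{3}
$$

where $w^\mu\propto\theta\sigma^\mu\bar\theta$. When the two $\theta$'s coincide, $\bar D^2D^2\delta_{12}=1$.

We use dimensional reduction, with $\int_p=\mu^{2\epsilon}\int d^{4-2\epsilon}p/(2\pi)^{4-2\epsilon}$. Renormalized expressions follow by minimally subtracting each momentum integral together with its subdivergences, as in [6,7]. This operation commutes with cancelling lines and relabelling momenta. For $h\ne0$ the theory is an effective one, and its counterterms include higher-derivative operators.

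The vertices contain the gauge superfields only through $U$, so we need only the propagator of $U$. For $p^2\ne0$, the map $\psi_\alpha\to\psi$ is one-to-one onto the complex superfields with $\Pi_{1/2}\psi=\psi$. Hence $G$ and $\psi-\bar\psi$ are independent variables. The second appears only in (2), so it decouples and takes all dependence on $\beta$ with it.

In the $\Pi_{1/2}$ sector, the free quadratic form of $(V,G)$ has the inverse

$$
\begin{pmatrix}p^2&-m\\-m&-1\end{pmatrix}^{-1}=\frac1{p^2+m^2}\begin{pmatrix}1&-m\\-m&-p^2\end{pmatrix}.
$$

Contracting it with $(2g,4h)$ gives

$$
\langle UU\rangle_0=-\Big[d\,\Pi_{1/2}+\frac{4g^2\alpha}{p^2}\Pi_0\Big]\delta_{12},\qquad 
d(p^2)=\frac{e^2}{p^2+m^2}-\eta, \tag{4}
$$

where $e=2(g-2hm)$ and $\eta=16h^2$. The matter therefore sees a single gauge superfield with form factor $d$.

We describe the background by

$$
v=q\Phi,\qquad s_n=\bar\Phi q^n\Phi,\qquad s\equiv s_2=\bar vv .
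$$

We assume $\eta s<1$, so that the kinetic term of $G$ keeps its sign. We also take $m\neq0$, and treat $m=0$ as a limit. Define

$$
f=\frac1{1-\eta s},\qquad x=m^2+fe^2s,\qquad a=f^2e^2,\qquad b=f\eta , \tag{5}
$$

together with $X=1/(p^2+x)$ and $Y=1/p^2$. Then

$$
1+sd=\frac{p^2+x}{f\,(p^2+m^2)}>0,\qquad \Delta\equiv\frac d{1+sd}=aX-b . \tag{6}
$$

## III. Gauge independence and Feynman rules

Let $u=\Pi_-U$, and consider the family of quadratic actions

$$
S_2=\int d^8z\Big[\tfrac12U\Delta^{-1}\Pi_{1/2}U+|\phi+vu|^2+\bar\chi\,\xi^{-1}\chi\Big],\qquad \chi=u+t\,\bar v\phi, \tag{7}
$$

where $\xi$ and $t$ are functions of $p^2$. The last term fixes the gauge, and (4) corresponds to $t=0$, $\xi=4g^2\alpha/p^2$. The interaction $S_{int}$ consists of the terms of cubic and higher order in the quantum fields in $(\bar\Phi+\bar\phi)e^{qU}(\Phi+\phi)$.

We show that for $\ell\ge2$ the original gauge may be replaced by $\xi=-t=d$. This choice adapts the supersymmetric $R_\xi$ gauge of Ovrut and Wess [9], also used in [6], to the form factor $d$. The argument is a diagrammatic version of the Nielsen identity [10]. For massless supersymmetric QED at one loop, gauge independence was already known [11].

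Call a vertex *chiral* if it is a product of the fields $\phi$ and $u$, with any momentum-dependent coefficient. **A vacuum graph containing a chiral vertex vanishes.** Indeed, (7) gives no propagator between two chiral superfields, so all lines from this vertex end on other vertices. Leave one of those vertices unintegrated. The product of the lines is chiral in the coordinates of the chiral vertex and carries zero total momentum. It is therefore independent of $\bar\theta$, and $\int d^4\theta$ annihilates it. The same holds for antichiral vertices.

Now vary $\xi$ and $t$. The change of (7) is the one produced in its last term by

$$
\delta\chi=\delta t\,\bar v\phi-\frac{\delta\xi}{2\xi}\chi .
$$

A gauge transformation with chiral parameter $\lambda$ acts as

$$
\delta U=-\lambda-\bar\lambda,\qquad \delta\phi=\lambda(v+q\phi),\qquad 
\delta\chi=-(1-st)\lambda+t\,(\lambda\,\bar vq\phi). \tag{8}
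$$

Equating the two expressions for $\delta\chi$ and iterating gives $\lambda$ as a series of products of $\phi$ and $u$. Denote this field-dependent transformation by $\delta\varphi^I=R^I$, where $\varphi^I=(U,\phi,\bar\phi)$. Each $R^I$ is a sum of chiral and antichiral products.

Without gauge fixing, the full action is invariant under (8). Its terms linear in the quantum fields change only by chiral and antichiral vertices. Thus $\delta K^{(\ell)}$ is the sum of 1PI graphs with one insertion of

$$
R^I\frac{\delta S_2}{\delta\varphi^I}+R^I\frac{\delta S_{int}}{\delta\varphi^I}. \tag{9}
$$

In the first term, the line attached to $\delta S_2/\delta\varphi^I$ collapses to minus the identity. There are two cases.

1. The line ends on $R^I$ itself. If any legs of $R^I$ remain, they form a chiral or antichiral vertex, and the graph vanishes. If none remain, the graph has one loop. This is the only place where the Faddeev–Popov determinant contributes.

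2. The line ends on a vertex of $S_{int}$. The graph then cancels a graph with an insertion of the second term of (9). All such graphs are cancelled, except those in which restoring the collapsed line would make the graph reducible. Each exception factorizes at the inserted vertex into two vacuum graphs. One factor has $R^I$ as a vertex, so it vanishes.

Hence $\delta K^{(\ell)}=0$ for $\ell\ge2$.

At $t=0$ the graphs are polynomial in $\xi$, and we have shown that their sum is unchanged when $\xi$ is rescaled. The choices $\xi=4g^2\alpha/p^2$ and $\xi=d$ therefore both give the Landau-gauge result, $\xi=0$. Next, at $\xi=d$, take $t=-\tau d$ with $\tau$ running from 0 to 1. The only new denominator in the propagators and in $R^I$ is $1+\tau sd$, which is positive by (6). This proves the claim.

The proof is an identity between integrands, up to relabelling of momenta. In particular, the infrared singularities that individual graphs have at $\alpha\neq0$ cancel in the sum.

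At $\xi=-t=d$ the mixing in (7) disappears, and the action becomes $\int d^8z\,[\frac12U\Delta^{-1}U+\bar\phi(1+d\,v\bar v)\phi]$. The propagators are

$$
\langle UU\rangle=-\Delta\,\delta_{12},\qquad 
\langle\phi\bar\phi\rangle=P\,\bar D^2D^2\delta_{12},\qquad 
P=\frac{1-\Delta\,v\bar v}{p^2}. \tag{10}
$$

A vertex has $n\geq1$ $U$-legs and at most two matter legs. Its factor is $q^n$, with $\Phi$ or $\bar\Phi$ in place of each missing matter leg. The $D$-algebra reduces to two rules.

**Rule A.** A closed cycle of $U$-lines vanishes, because it contains $\delta^4(0)$ in the Grassmann variables. The $U$-lines thus form a forest with no isolated vertices, and all vertices of a tree share one $\theta$.

**Rule B.** If the forest has one tree, the $D$-algebra factor is 1. If it has two trees, the factor is $-k^2$, where $k$ is the total momentum on the matter lines directed from the first tree to the second.

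For the second part of Rule B, the oppositely directed lines carry the same total momentum back. By (3), the kernels multiply to $e^{2k\cdot w}$, whose $\theta$-integral is $-k^2$.

## IV. One- and two-loop calculations

At one loop we use the original gauge. The determinant of the last two terms of (7) is independent of the background, since $\phi\to\phi+vu$ is a triangular change of variables. The first term gives, up to a constant,

$$
K^{(1)}=-\int_p\frac{\ln(1+sd)}{p^2}=\kappa\,x\Big(-\frac1\epsilon+L-2\Big). \tag{11}
$$

Here $\kappa=1/16\pi^2$, $L=\ln(x/Q^2)$ and $Q^2=4\pi e^{-\gamma_E}\mu^2$. Together with Section III, this shows that **the KEP is independent of $\alpha$ and $\beta$ at every order.**

The mass in (11) can be written as

$$
x=4g^2s+f\,(m-8ghs)^2 .
$$

The arXiv text of [3] has $f/2$ in place of $f$, and so does not reproduce the free mass $m^2$ at $s=0$. Its evaluation of the integral also has the opposite overall sign. At vanishing Stückelberg masses, [4] has $(f-\beta)/4$ in place of $f$.

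These differences in the mass have a simple origin. Summing the $h^2s$ insertions gives $\langle\psi\bar\psi\rangle=(f-\beta)\Pi_{1/2}$ and $\langle\psi\psi\rangle=(f+\beta)\Pi_{1/2}$. The field $V$ couples to $\psi+\bar\psi$, so all four contractions are needed, and their sum is $4f\Pi_{1/2}$. Reference [3] uses $2f$ for this sum, while [4] keeps only $f-\beta$.

An exact consequence of (10) and (11) concerns the case $g=2hm$. There $a=0$, so $\Delta$ is constant and $P\propto1/p^2$, and every momentum integral is scaleless. Therefore

$$
K^{(\ell)}=0\quad\text{for all }\ell\ge1\quad\text{when }g=2hm. \tag{12}
$$

For higher loops, write $(F*F')(p)=\int_kF(k)F'(p-k)$ and define

$$
B=\mathrm{tr}\,(qP*qP),\qquad \Sigma=q\,(\Delta*P)\,q,\qquad J=\int_pX .
$$

At two loops, Rule A leaves one 1PI graph, a matter loop crossed by one $U$-line. Thus

$$
K^{(2)}=-\frac12\int_p\Delta\,B . \tag{13}
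$$

We can check (13) directly in Landau gauge. Put $Z=-\Delta/p^2$, so that $P=Y+Zv\bar v$. In that gauge there are two figure-eight graphs and three sunset graphs. Using (3), with $p_1+p_2+p_3=0$, their sum is

$$
\begin{aligned}
\int_{p_1p_2}\Big[&\tfrac12s_4Z_1Z_2+\mathrm{tr}\,q^2\,Z_1Y_2+\tfrac16s_3^2(p_1^2+p_2^2+p_3^2)Z_1Z_2Z_3\\
&+\tfrac12s_4(p_1^2+p_2^2-p_3^2)Z_1Z_2Y_3+\tfrac12\mathrm{tr}\,q^2\,(p_1^2-p_2^2-p_3^2)Z_1Y_2Y_3\Big].
\end{aligned}
$$

The negative terms cancel the figure-eights. What remains is $\frac12\int p_1^2Z_1\,\mathrm{tr}(qP_2qP_3)$, which is (13).

To evaluate (13), we insert $Z=bY+(a/x)(X-Y)$. We need the subtracted sunset integrals, which in units of $\kappa^2$ are [12]

$$
I(x,0,0)=x(\Omega-\zeta_2),\qquad I(x,x,0)=2x\Omega,\qquad I(x,x,x)=x(3\Omega+c_I).
$$

Here $\Omega=-\frac12L^2+2L-\frac52$, $\zeta_2=\pi^2/6$ and $c_I=3\sqrt3\,\mathrm{Im\,Li}_2(e^{2\pi i/3})$. The subtracted $J$ is $\kappa x(L-1)$. The renormalized two-loop KEP is then

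$$
\begin{aligned}
\frac{K^{(2)}}{\kappa^2}={}&-\frac{ax}2(\Omega-\zeta_2)\big(\mathrm{tr}\,q^2+2bs_4+b^2s_3^2\big)-a^2(\Omega+\zeta_2)(s_4+bs_3^2)\\
&-\frac{a^3s_3^2}{2x}(c_I-\zeta_2)+\frac12a^2b\,s_3^2(L-1)^2 .
\end{aligned}\tag{14}
$$

For the model of [3], with $s=\bar\Phi\Phi$ and $r=m^2/x$, this becomes

$$
\frac{K^{(2)}}{\kappa^2}=-\frac12f^4e^2x\Big[(3-2r)\Omega+(1-r)^2c_I-r^2\zeta_2\Big]+\frac12f^3\eta\,(x-m^2)^2(L-1)^2 . \tag{15}
$$

## V. Three-loop calculations

In a three-loop graph, the valences $n_i$ of the vertices obey $\sum_i(n_i-2)=4$. Rule A excludes a single vertex. With two vertices it allows only one $U$-line, which makes both vertices cubic and the graph two-loop.

With three vertices, the $U$-lines form a path whose middle vertex is $U^2\bar\phi\phi$. With four vertices, all are cubic, and the $U$-lines form two disjoint edges, a star or a path.

In each case the matter lines must be added as oriented loops or open chains. We discard disconnected graphs, and also graphs with a matter tadpole at a cubic vertex, which are reducible. This leaves nine graphs.

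To write them, set $P_j=P(k_j)$, $k_4=k_1-k_2+k_3$, $r_1=k_1-k_2$ and $r_2=k_2-k_3$, and define

$$
\begin{aligned}
\langle F\rangle_\square&=\int_{k_1k_2k_3}F\,\Delta(r_1)\Delta(r_2)\,\mathrm{tr}(qP_1qP_2qP_3qP_4),\\
\mathcal T&=\int_{k_1k_2k_3}\Delta(r_1)\Delta(r_2)\Delta(r_1+r_2)\,\mathrm{tr}(qP_1qP_2qP_3),\\
\mathcal A&=\int_p\mathrm{tr}(\Sigma P\Sigma),\qquad \mathcal A'=\int_p\Delta\,\bar v\Sigma P\Sigma v,\\
\mathcal A''&=\int_{k_1k_2k_3}\Delta(r_1)\Delta(r_2)\Delta(k_4)\,\bar v\,qP_1qP_2qP_3q\,v .
\end{aligned}
$$

We also write $T=\int_p\mathrm{tr}(q^2P)$ and $M(k,l)=\mathrm{tr}[qP(k)qP(l)]$.

In the table, parentheses denote matter loops and square brackets denote open chains. Each weight is the inverse order of the graph's orientation-preserving symmetry group. The signs and numerators follow from (10) and Rule B.

| Graph | $U$-lines | Matter lines | Contribution |
|---|---|---|---|
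| 1 | 12, 23 | (123) | $\mathcal A$ |
| 2 | 12, 23 | (13)(2) | $\frac12T\int_p\Delta^2B$ |
| 3 | 12, 34 | (1234) | $-\frac12\int_pp^2\,\mathrm{tr}(\Sigma P\Sigma P)$ |
| 4 | 13, 24 | (1234) | $-\frac14\langle(k_1+k_3)^2\rangle_\square$ |
| 5 | 12, 34 | (13)(24) | $-\frac14\int_{pkl}\Delta(p)^2(k+l)^2M(k,k+p)M(l,l-p)$ |
| 6 | 14, 24, 34 | (123) | $-\frac13s_3\mathcal T$ |
| 7 | 12, 23, 34 | [23], (14) | $-\int_p\Delta^2B\,\bar v\Sigma v$ |
| 8 | 12, 23, 34 | [2143] | $-\mathcal A'$ |
| 9 | 12, 23, 34 | [2413] | $-\mathcal A''$ |

We simplify these with $p^2P=1-\Delta v\bar v$. Graph 3 becomes $-\frac12\mathcal A+\frac12\mathcal A'$.

For graph 4, we use $(k_1+k_3)^2=\sum_jk_j^2-r_1^2-r_2^2$ and the cyclic symmetry of the trace. It becomes

$$
-\langle k_4^2\rangle_\square+\tfrac12\langle r_1^2\rangle_\square=-\mathcal A+\mathcal A''+\tfrac12\langle r_1^2\rangle_\square .
$$

In graph 5, write $k+l=(k+p/2)+(l-p/2)$. The cross term is odd under $k\to-k-p$ and drops out. We also have

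$$
(k+p/2)^2=\tfrac12k^2+\tfrac12(k+p)^2-\tfrac14p^2,\qquad \int_kk^2M(k,k+p)=T-\bar v\Sigma v .
$$

Graph 5 therefore equals $-\frac12\int_p\Delta^2B\,(T-\bar v\Sigma v-\frac14p^2B)$.

On adding the nine graphs, $T$ and $\mathcal A''$ cancel. We obtain our main result:

$$
\boxed{\begin{aligned}
K^{(3)}={}&-\frac12\int_p\Big[\mathrm{tr}(\Sigma P\Sigma)+\Delta\,\bar v\Sigma P\Sigma v\Big]+\int_p\Delta^2B\Big[\frac18p^2B-\frac12\bar v\Sigma v\Big]\\
&+\frac12\langle r_1^2\rangle_\square-\frac13s_3\mathcal T .
\end{aligned}}\tag{16}
$$

No massless line is squared, so (16) is infrared finite. By (6) and (10), every term is a finite sum of vacuum integrals whose squared masses are $0$ or $x$. Such one-scale three-loop integrals reduce to known constants and powers of $L$ [12,13].

Graph 6 is the first to contain a matter triangle with three gauge lines attached. If $\mathrm{tr}\,q^3\neq0$, as in the one-field model of [3], the theory has a gauge anomaly. Equation (16) is then only the value of the supergraphs in this regularization. A consistent theory needs additional fields that cancel the anomaly.

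We therefore make the reduction explicit for one background field of unit charge, accompanied by any number of spectators with zero background. Let $n_j$ be the sum of $q_i^j$ over the spectators, and put $\rho=as/x$. The spectators have propagator $Y$, and the background field has propagator $\hat P=(f-\rho)Y+\rho X$. Define

$$
\hat\Sigma=a\,X*\hat P-b\rho J,\qquad B_1=\hat P*\hat P,\qquad B_0=Y*Y,\qquad C=\rho J-s\hat\Sigma .
$$

Then $B=B_1+n_2B_0$ and $C=(p^2\hat P)*\hat P$.

Inside $\langle r_1^2\rangle_\square$, the symmetry $r_1\leftrightarrow r_2$ allows the replacement

$$
r_1^2\Delta(r_1)\Delta(r_2)\to-a^2xX(r_1)X(r_2)+(a^2-ab\,r_2^2-ab\,r_1^2)X(r_2)+b^2r_2^2 .
$$

In the term $r_1^2X(r_2)$, symmetrizing the two lines of one bubble gives $r_1^2\to\frac12\sum_jk_j^2-\frac12r_2^2$. In the last term, symmetrizing all four lines gives $\int_pp^2B_1^2=\frac43\int_pB_1C$. Expanding $\mathcal T$ in powers of $b$ as well, we find

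$$
\begin{aligned}
K^{(3)}=\int_p\Big\{&-\tfrac12(1+s\Delta)\hat P\hat\Sigma^2+\Delta^2B\big(\tfrac18p^2B-\tfrac12s\hat\Sigma\big)\\
&+\big(\tfrac12a^2-\tfrac14ab\,p^2\big)X\,(B_1^2+n_4B_0^2)+\big(\tfrac23b^2-abX\big)B_1C\\
&+sa^2b\,\hat P\,(X*\hat P)^2-sab^2\rho J\,XB_1+a^2\big(n_3sb-\tfrac12n_4\big)Y(X*Y)^2\Big\}\\
+\tfrac13s(b\rho J)^3&-\tfrac12a^2x\big[H_4(\hat P)+n_4H_4(Y)\big]-\tfrac13a^3s\big[H_3(\hat P)+n_3H_3(Y)\big].
\end{aligned}\tag{17}
$$

Here $H_4(F)$ and $H_3(F)$ are $\langle1\rangle_\square$ and $\mathcal T$ with $\Delta\to X$ and $qP\to F$. They are sums of the tetrahedral basis integral $H$ of [12]. The model of [3] has $n_j=0$. Adding one oppositely charged partner gives the anomaly-free values $n_2=n_4=1$, $n_3=-1$.

After partial fractions, the other terms are standard. A product of two bubbles multiplied by $X$ or $Y$ is the five-line basis integral of [12], which we call $\mathcal G(w,u_1,u_2,u_3,u_4)$, with $w$ the squared mass of the central line. Multiplied by $X^2$ it is $-\partial_w\mathcal G$, and multiplied by 1 it is the four-line integral $E$. Terms containing $J$ factorize. Finally, $\int_pp^2B_0B_1$ is a sum of products of gamma functions, because $B_0$ is a pure power of $p^2$.

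We now test (16) against the three-loop anomalous dimension of supersymmetric QED. Set $m=h=0$, and take $N=2N_f$ fields of charges $\pm1$ with an arbitrary background. Then $b=0$, $x=as$ and $P=(1-\mathcal P)Y+\mathcal PX$, where $\mathcal P=v\bar v/s$ is a projector. The expansion parameter is $y=\kappa a=\alpha_{\rm em}/2\pi$.

Write $K^{(\ell)}=\kappa^\ell a^{\ell-1}\mathcal K_\ell$ and $A=x(L-1)$. Then $\mathcal K_1=A-x$ and $\mathcal K_2=-\mathcal I/2$, where $\kappa^2\mathcal I$ is the subtracted integral $\int_pXB$. With $\mathcal D=Q^2\partial/\partial Q^2$, the subtracted basis integrals obey [12]

$$
\begin{aligned}
\mathcal DI(u_1,u_2,u_3)&=\sum_j[A(u_j)-u_j],\qquad \mathcal DH=6\zeta_3,\\
\mathcal D\mathcal G&=I(w,u_1,u_2)+I(w,u_3,u_4)+\sum_j[A(u_j)-2u_j]+w ,
\end{aligned}
$$

where $A(u)=u[\ln(u/Q^2)-1]$. In particular, $\mathcal D\mathcal I=(N+2)(A-x)$.

Let $\mathcal I_U$ and $\mathcal I_\phi$ denote $-x$ times the derivative of $\mathcal I$ with respect to the nonzero squared mass of its $U$-line and of one matter line, respectively. Dimensional analysis gives

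$$
\mathcal I_U+2\mathcal I_\phi=-x\partial_x\mathcal I=(N+2)(A-x)-\mathcal I .
$$

Using $q^2=1$, the first five terms of (16) contribute to $\mathcal D\mathcal K_3$, in order,

$$
\begin{aligned}
&-\mathcal I-(N+1)A+(2N+\tfrac32)x,\\
&-\mathcal I_\phi+\tfrac12x,\\
&\tfrac N4(\mathcal I-\mathcal I_U)+\tfrac N2A+(\tfrac14N^2-N)x,\\
&-\tfrac12(N\mathcal I_\phi+\mathcal I_U-Nx),\\
&\mathcal I+2A+(\tfrac N2-4-3N\zeta_3)x .
\end{aligned}
$$

The sixth contribution is proportional to $\mathrm{tr}\,q^3=0$. The sum is

$$
\mathcal D\mathcal K_3=\tfrac{N+1}2\mathcal I-\big(\tfrac14N^2+\tfrac32N\big)A+\big(\tfrac12N^2+3N-1-3N\zeta_3\big)x . \tag{18}
$$

The renormalization group equation is $(\mathcal D+\hat\beta\,y\partial_y-\frac12\gamma\,s\partial_s)K=0$. The known two-loop beta function is $\hat\beta=\frac N2y+Ny^2$ [14]. Write $\frac12\gamma=\sum_n\gamma_ny^n$. The first two orders give $\gamma_1=-1$ and $\gamma_2=1+N/2$, and the third order reads

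$$
\gamma_3x=\mathcal D\mathcal K_3+\Big[\tfrac N2+\big(\tfrac N2+1\big)x\partial_x\Big]\mathcal K_2+\big(\tfrac N2-1\big)A .
$$

On inserting (18), both $\mathcal I$ and $A$ cancel, as they must. This leaves $\gamma_3=-2+2N+\frac14N^2-3N\zeta_3$, so that

$$
\gamma=-\frac{\alpha_{\rm em}}\pi+\frac{\alpha_{\rm em}^2}{2\pi^2}(1+N_f)+\frac{\alpha_{\rm em}^3}{\pi^3}\Big[-\frac12+N_f\Big(1-\frac32\zeta_3\Big)+\frac{N_f^2}4\Big].
$$

This is exactly the known $\overline{\rm DR}$ result [15].

That test does not constrain the last term of (16), so we check it separately. The tetrahedral part of (16) proportional to $s_3^4$ is a product of six factors $Z$, multiplied by $\frac12r_1^4r_2^2$ plus $\frac13$ times the product of the three squared momenta meeting at one vertex. Symmetrize this numerator over the tetrahedron and set the momentum of one line to zero. The result is

$$
\tfrac16p_1^2p_2^2(p_1^2+p_2^2+p_3^2),
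$$

where $p_1$ and $p_2$ each flow through two lines.

In Landau gauge, the same term comes from four $U^3$ vertices. It has weight $1/24$ and lines $Zp^2\Pi_{1/2}\delta_{12}$. By (3), the zero-momentum line is just $2Z$. The remaining graph reduces to a sunset because $\Pi_{1/2}^2=\Pi_{1/2}$. Its numerator is $\frac1{24}\cdot2\cdot p_1^2p_2^2\cdot2(p_1^2+p_2^2+p_3^2)$, in agreement.

## VI. Summary

We obtained the KEP of the supersymmetric topologically massive gauge theory through three loops, for arbitrary charges, backgrounds and values of $g$, $h$ and $m$ with $\eta s<1$. The one- and two-loop terms, (11) and (14), are given in logarithms and constants. The three-loop term, (16) and (17), is given in standard one-scale vacuum integrals. To all orders in dimensional reduction, the KEP is independent of $\alpha$ and $\beta$, and its loop corrections vanish at $g=2hm$.

The derivation of (13) and (16) used only that $d$ is regular and $1+sd>0$. These formulas therefore also apply to other quadratic gauge actions with those properties, including ones with Stückelberg masses or higher derivatives. We have not treated a superpotential or a non-Abelian gauge group, each of which would add new supergraphs.
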